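\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\cx{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\ints{{\mathbb Z}}
\newcommand\fld{{\mathbb F}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\real{Re}
\DeclareMathOperator\imag{Im}

\title{Hermitian adjacency matrices and the number of complex equiangular lines with a prescribed angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_\alpha(d)$ be the largest number of lines in $\cx^d$ with pairwise angle $\arccos\alpha$. We show that $N_\alpha(d)=\Theta(d+\alpha^{-4})$, with absolute constants, for every $\alpha\in(0,1)$ and every $d\ge 3\alpha^{-2}$. The upper bound is
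$$
N_\alpha(d)\le\max\{(\alpha^{-2}-1)^2,\ 4d+O(\alpha^{-3})\}
$$
and holds in all dimensions. The best earlier bound, due to Balla, has $1+1/\alpha$ in place of $4$, and no coefficient smaller than $4$ works for all $\alpha$. The proof describes the lines by a Hermitian adjacency matrix and compares this matrix with its real part. For the lower bound we construct, for every small $\alpha$, at least $(\frac14-o(1))\alpha^{-4}$ lines in dimension at most $3\alpha^{-2}$. In real space, by contrast, more than $2d$ lines can occur only when $1/\alpha$ is an odd integer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Lemmens and Seidel \cite{LS73} asked in 1973 how many equiangular lines with a prescribed angle $\arccos\alpha$ fit in $\re^d$. The question translates into one about eigenvalues of graphs, and much is now known about it. For fixed $\alpha$ and large $d$ it was answered by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}, building on \cite{BDKS,JP20}. For arbitrary $\alpha$ and $d$, Balla \cite{Balla} proved the upper bound $\max\{\binom{\alpha^{-2}-1}{2},2d\}$; see \cite{GeLiu} for recent work in this direction.

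Much less is known about the corresponding number $N_\alpha(d)$ for lines in $\cx^d$. The relative bound of Delsarte, Goethals and Seidel \cite{DGS} states that
\begin{equation}
\label{eq:relative}
N_\alpha(d)\le \frac{1-\alpha^2}{1-\alpha^2d}\,d \qquad\text{if } d<\alpha^{-2}.
\end{equation}
The first general estimate beyond this range is again due to Balla \cite{Balla}. It gives
\begin{equation}
\label{eq:balla}
N_\alpha(d)\le\max\Bigl\{(\alpha^{-2}-1)^2,\ \frac{1+\alpha}{\alpha}\,d+\frac{3(1+\alpha)}{\alpha^3}\Bigr\}.
\end{equation}
This leaves the order of magnitude of $N_\alpha(d)$ open in two respects. First, when $d\ge\alpha^{-4}$, the bound (\ref{eq:balla}) exceeds the trivial lower bound $d$ by a factor of order $1/\alpha$. The real proof removes this factor by bounding the degrees of an associated graph, and a complex family has no such graph. Second, the constructions of $\Omega(\alpha^{-4})$ lines in dimension $O(\alpha^{-2})$ that are known to us (see \cite{deCaen,GR09,GKMS,JW15}) exist only for a discrete set of angles. In real space this is unavoidable: by a theorem of Neumann (see \cite{LS73}), there are at most $2d$ lines unless $1/\alpha$ is an odd integer.

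We close both gaps. In Theorem \ref{thm:upper} we prove that, for all $\alpha$ and $d$,
\begin{equation}
\label{eq:main}
N_\alpha(d)\le\max\bigl\{(\alpha^{-2}-1)^2,\ 4d+C\alpha^{-3}\bigr\},
\end{equation}
where $C$ is an absolute constant. In Theorem \ref{thm:lower} we construct at least $(1-\alpha)^4/(4\alpha^4)$ lines in dimension at most $3\alpha^{-2}$, for \emph{every} $\alpha\le\sqrt2-1$. So Neumann's theorem has no complex counterpart. Together the two results give
$$
N_\alpha(d)=\Theta(d+\alpha^{-4})\qquad\text{for all }\alpha\in(0,1)\text{ and }d\ge3\alpha^{-2}.
$$
As $\alpha\to0$, our upper and lower bounds differ by a factor of at most $4+o(1)$, uniformly in $d$ (Corollary \ref{cor:order}). Both terms of (\ref{eq:main}) are examined in Section \ref{sec:examples}. The first is asymptotically attained for infinitely many $\alpha$, in all dimensions from about $\alpha^{-2}$ to about $\frac14\alpha^{-4}$; previously this was known only up to about $\alpha^{-3}$. The coefficient $4$ in the second is needed when $\alpha=1/3$.

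Our replacement for the missing graph comes from the spectral theory of digraphs. The Hermitian adjacency matrix, introduced by Guo and Mohar \cite{GM} and by Liu and Li \cite{LiuLi}, is the sum of a non-negative symmetric matrix and a purely imaginary one. Guo and Mohar observed that real vectors see only the first summand, while the second has a symmetric spectrum. They deduced that the spectral radius is at most three times the largest eigenvalue. A family of complex equiangular lines has an adjacency matrix with the same kind of decomposition, and their argument would give at most $4(d+1)$ lines if this matrix did not have one exceptional eigenvalue (Section \ref{sec:basics}).

The main task is to control that eigenvalue. In Section \ref{sec:switching} we switch the matrix into a convenient form, following Balla. Section \ref{sec:radius} contains the new estimate: after this switching, the real part has spectral radius $O(\alpha^{-2})$. The upper bound follows in Section \ref{sec:upper}, and the construction occupies Section \ref{sec:lower}.

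\section{Definitions}
\label{sec:defn}

Throughout the paper, $0<\alpha<1$ and
$$
m=\alpha^{-2}-1,\qquad \lambda=\frac{1-\alpha}{2\alpha}.
$$
Note that $\alpha^2(m+1)=1$ and $\alpha^2m=1-\alpha^2$. An \emph{$\alpha$-family} of size $n$ in $\cx^d$ is a list of unit vectors $v_1,\dots,v_n$ with $|v_j^*v_k|=\alpha$ for $j\ne k$. Thus $N_\alpha(d)$ is the largest size of an $\alpha$-family in $\cx^d$. The \emph{Gram matrix} $G$ has entries $G_{jk}=v_j^*v_k$. Every positive semidefinite matrix of rank at most $d$ is a Gram matrix of vectors in $\cx^d$. The example $(1-\alpha)I+\alpha J$, where $J$ is the all-ones matrix, shows that $N_\alpha(d)\ge d$. We call an $\alpha$-family a \emph{SIC} if $m$ is an integer, $n=m^2$, and the vectors span a subspace of dimension $m$.

The \emph{Hermitian adjacency matrix} $H$ of an $\alpha$-family has zero diagonal and
$$
H_{jk}=\frac12\Bigl(1-\frac{G_{jk}}{\alpha}\Bigr)\qquad(j\ne k).
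$$
The inner products $\alpha$ and $-\alpha$ give the entries $0$ and $1$, so for a real family $H$ is the adjacency matrix of a graph. The inner products $\mp i\alpha$ give the entries $(1\pm i)/2$, which play the role of arcs. We write $H=R+iK$, where $R$ is real symmetric and $K$ is real skew-symmetric. By definition,
\begin{equation}
\label{eq:gram}
G=2\alpha(\lambda I-H)+\alpha J .
\end{equation}
All entries of $H$ lie on the circle $|z-\frac12|=\frac12$, and therefore
\begin{equation}
\label{eq:circle}
0\le R_{jk}\le1,\qquad K_{jk}^2=R_{jk}(1-R_{jk}).
\end{equation}

Multiplying the vectors $v_j$ by complex numbers of modulus $1$ is called \emph{switching}. It preserves the lines and the spectrum of $G$, but it changes $H$ and $R$.

The eigenvalues of a Hermitian matrix $M$ are denoted by $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and its spectral radius by $\rho(M)$. We use two standard facts (see \cite{HJ}). If $M$ has non-negative entries, then $\rho(M)=\lambda_1(M)$, and this eigenvalue has a non-negative eigenvector. If $M$ is positive semidefinite, then so is its entrywise square $M\circ M$.

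\section{Basic properties}
\label{sec:basics}

In this section $H=R+iK$ is the matrix of an $\alpha$-family of size $n\ge2$ in $\cx^d$. We begin by showing that a small dimension forces a large eigenvalue multiplicity.

\begin{lemma}
\label{lem:mult}
We have $\lambda_2(H)\le\lambda$ and $\lambda_2(R)\le\lambda$. The multiplicity of $\lambda$ is at least $n-d-1$ in $H$ and at least $n-2d-1$ in $R$.
\end{lemma}

\begin{proof}
By (\ref{eq:gram}), $2\alpha(\lambda I-H)=G-\alpha J$ and $2\alpha(\lambda I-R)=\real G-\alpha J$. The matrices $G$ and $\real G=\frac12(G+\overline G)$ are positive semidefinite, of rank at most $d$ and $2d$, respectively. Subtracting $\alpha J$ creates at most one negative eigenvalue and raises the rank by at most one.
\end{proof}

The next statement explains where the number $4$ comes from. It is the argument of Guo and Mohar \cite{GM} for the inequality $\rho\le3\lambda_1$, applied to our matrix.

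\begin{proposition}
\label{prop:GM}
If $\lambda_1(H)\le\lambda$, then $n\le4(d+1)$.
\end{proposition}

\begin{proof}
For real $x$ we have $x^TRx=x^THx$, so $\rho(R)=\lambda_1(R)\le\lambda$. The matrix $\overline H$ has the same spectrum as $H$. Hence every eigenvalue of $H=2R-\overline H$ is at least $-3\lambda$. Since $\tr H=0$, the multiplicity of $\lambda$ in $H$ is at most $3n/4$. Now apply Lemma \ref{lem:mult}.
\end{proof}

In general one eigenvalue may exceed $\lambda$. We can allow for it by using the fact that $\tr R^3$, a weighted count of triangles, is non-negative. Cubic traces have been used for related purposes before, for instance in \cite{RST}.

\begin{proposition}
\label{prop:cubic}
Every $\alpha$-family satisfies
$$
n\le 4d+2+\frac{\rho(R)^3}{2\lambda^3}.
$$
\end{proposition}

\begin{proof}
Let $g(t)=(t+\lambda)^2(2\lambda-t)=2\lambda^3+3\lambda^2t-t^3$. Since $\tr R=0$ and $\tr R^3\ge0$, we have $\tr g(R)\le2\lambda^3n$. On the other hand, $g(\lambda)=4\lambda^3$, $g(t)\ge0$ for $t\le\lambda$, and $g(\rho(R))\ge-\rho(R)^3$. Lemma \ref{lem:mult} therefore gives
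$$
4\lambda^3(n-2d-1)-\rho(R)^3\le\tr g(R)\le2\lambda^3n,
$$
which is the claimed inequality.
\end{proof}

To prove (\ref{eq:main}), we thus want a switching for which $\rho(R)=O(\alpha^{-2})$.

\section{Switching}
\label{sec:switching}

The method of this section is Balla's \cite{Balla}. We give full proofs, because the constants in Lemma \ref{lem:flat} matter later. The norm of a matrix is its Frobenius norm.

\begin{lemma}[\cite{Balla}]
\label{lem:bessel}
Let $v_1,\dots,v_n$ be an $\alpha$-family in $\cx^d$, let $X$ be a $d\times d$ matrix, and put $\xi_j=v_j^*Xv_j$. Then
$$
\sum_j|\xi_j|^2-\frac1{n+m}\Bigl|\sum_j\xi_j\Bigr|^2\le(1-\alpha^2)\,\|X\|^2 .
$$
\end{lemma}

\begin{proof}
With respect to the trace inner product, the matrices $v_jv_j^*$ have Gram matrix $B=\alpha^2(mI+J)$, and their inner products with $X$ are the numbers $\xi_j$. The projection of $X$ onto their span has squared norm $\xi^*B^{-1}\xi$, which is at most $\|X\|^2$. Finally, $B^{-1}=(1-\alpha^2)^{-1}\bigl(I-J/(n+m)\bigr)$.
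\end{proof}

Let $F=\sum_jv_jv_j^*$. This matrix has the same non-zero eigenvalues as $G$. Let $\mu$ be the largest of them, and let $u$ be a unit vector with $Fu=\mu u$. From now on we assume that the family has been switched so that
$$
c_j=u^*v_j\ge0\qquad(j=1,\dots,n).
$$
Then $\sum_jc_j^2=\mu$ and $Gc=\mu c$. From $\tr G^2\le\mu\tr G$ and from the absolute row sums of $G$ we obtain
\begin{equation}
\label{eq:mu}
\alpha^2(n+m)=1+\alpha^2(n-1)\le\mu\le1+\alpha(n-1)\le\alpha(n+m).
\end{equation}
The lower bound is attained only if all non-zero eigenvalues of $G$ are equal.

We call an $\alpha$-family \emph{large} if $n\ge m^2$, $n\ge100\alpha^{-3}$, and it is not a SIC. For a large family, the number $\gamma=m/(n+m)$ satisfies
\begin{equation}
\label{eq:gamma}
\gamma\le\alpha^2,\qquad \gamma\le\frac{\alpha}{100},\qquad n\gamma^2\le1 .
\end{equation}

\begin{lemma}
\label{lem:flat}
In a large family, $c_k^2\ge\alpha-\gamma$ for every $k$. If $\alpha\le1/3$, then also $c_k^2\le\alpha+2\gamma$ for every $k$.
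\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bessel} to $X=uv_k^*$, which has norm $1$. Here $\xi_j=G_{kj}c_j$, so $\sum_j|\xi_j|^2=\alpha^2\mu+(1-\alpha^2)c_k^2$ and $\sum_j\xi_j=\mu c_k$. It follows that
\begin{equation}
\label{eq:ck}
\alpha^2(\mu-m)\le c_k^2\Bigl(\frac{\mu^2}{n+m}-\alpha^2m\Bigr).
\end{equation}
Summing over $k$ and multiplying by $(m+1)(n+m)$, we get $p(\mu)\ge0$, where
$$
p(t)=(m+1)t^3-(n+m)^2t+mn(n+m).
$$
Let $\mu_0=(n+m)/(m+1)$ be the lower bound in (\ref{eq:mu}). Then
\begin{align*}
p(\mu_0)&=-\frac{m(n+m)(n-1)(n-m^2)}{(m+1)^2}\le0,\\
p(2m)&=m\bigl(8m^2(m+1)-(n+m)(n+2m)\bigr)<0,
\end{align*}
where the last inequality holds because $8m^2(m+1)<8\alpha^{-6}<n^2$.

Suppose that $\mu=\mu_0$. Then $p(\mu_0)=0$, so $n=m^2$ and $\mu=m$. All non-zero eigenvalues of $G$ equal $m$, so $G$ has rank $n/m=m$ and the family is a SIC. This is excluded, and hence $\mu>\mu_0$. As $p$ is convex for $t>0$, it is negative at every $t$ with $\mu_0<t\le2m$. We conclude that $\mu>2m$.

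The function $(t-m)/t^2$ is decreasing for $t\ge2m$. Thus (\ref{eq:ck}) and $\mu\le\alpha(n+m)$ give
$$
c_k^2\ge\alpha^2(n+m)\,\frac{\mu-m}{\mu^2}\ge\frac{\alpha(n+m)-m}{n+m}=\alpha-\gamma .
$$

Now let $\alpha\le1/3$, so that $m\ge8$, and put $\delta=\gamma/\alpha\le1/100$. We have $n\gamma=m(1-\gamma)\ge7$ and $\mu\ge n(\alpha-\gamma)\ge0.99\,\alpha n$, whence $1/\mu\le\delta/6$. The equation $Gc=\mu c$ and the lower bound on the $c_j$ yield
$$
(\mu-1)c_k\le\alpha\sum_jc_j\le\frac{\alpha\mu}{\sqrt{\alpha-\gamma}} .
$$
Therefore
$$
c_k^2\le\frac{\alpha}{(1-\delta/6)^2(1-\delta)}\le\frac{\alpha}{1-4\delta/3}\le\alpha(1+2\delta)=\alpha+2\gamma. \qedhere
$$
\end{proof}

The next corollary is essentially (\ref{eq:balla}). We shall need it only for $\alpha\ge1/3$.

\begin{corollary}[\cite{Balla}]
\label{cor:balla}
A large family in $\cx^d$ satisfies $n\le\frac{1+\alpha}{\alpha}\,d+\alpha^{-3}$.
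\end{corollary}

\begin{proof}
Let $w$ be a unit vector orthogonal to $u$, and apply Lemma \ref{lem:bessel} to $X=uw^*$. Now $\xi_j=c_jw^*v_j$ and $\sum_j\xi_j=w^*Fu=0$, so $\sum_jc_j^2|w^*v_j|^2\le1-\alpha^2$. By Lemma \ref{lem:flat}, the remaining $d-1$ eigenvalues of $F$ are at most $(1-\alpha^2)/(\alpha-\gamma)$. Their sum is $n-\mu$, which is at least $(1-\alpha)(n-1)$ by (\ref{eq:mu}). Hence $(n-1)(\alpha-\gamma)\le(1+\alpha)(d-1)$. The result follows since $(n-1)\gamma<m<\alpha^{-2}$.
\end{proof}

\section{Spectral radius}
\label{sec:radius}

Throughout this section, $\alpha\le1/3$ and the family is large and switched as above. Let $Z=G-cc^T$. This is the Gram matrix of the vectors $v_j-c_ju$, so it is positive semidefinite and $0\le Z_{jj}\le1$. By Lemma \ref{lem:flat}, for $j\ne k$ we have
\begin{equation}
\label{eq:Z}
Z_{jk}=e_{jk}-2\alpha H_{jk},\qquad\text{where}\quad -2\gamma\le e_{jk}=\alpha-c_jc_k\le\gamma .
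\end{equation}

In a real family, $R$ is a $01$-matrix, and its row sums can be bounded by testing positive semidefiniteness on stars \cite{BDKS,JTYZZ,Balla}. In a complex family, a row of $R$ may consist of many small entries, which stars do not detect. We therefore treat large and small entries separately. Call a pair $\{j,k\}$ \emph{heavy} if $R_{jk}\ge2/5$.

For heavy pairs we use a star with real weights on the leaves and a complex weight on the centre. The leaves then interact only through the non-negative matrix $R$, while the centre sees both $R$ and $K$.

\begin{lemma}
\label{lem:heavy}
Each index lies in at most $4\alpha^{-2}$ heavy pairs.
\end{lemma}

\begin{proof}
Fix $j$ and $\sigma\in\{1,-1\}$. Let $D$ be the set of all $k$ such that $\{j,k\}$ is heavy and $\sigma K_{jk}\ge0$. It suffices to show that $|D|\le2\alpha^{-2}$.

The function $r+\sqrt{r(1-r)}$ is concave on $[2/5,1]$, and its values at the endpoints are $(2+\sqrt6)/5>0.889$ and $1$. By (\ref{eq:circle}), (\ref{eq:gamma}) and (\ref{eq:Z}), every $k\in D$ satisfies
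$$
-\real Z_{jk}-\sigma\imag Z_{jk}=2\alpha\bigl(R_{jk}+|K_{jk}|\bigr)-e_{jk}\ge1.778\,\alpha-0.01\,\alpha>\sqrt3\,\alpha .
$$
Since $|\real z|+|\imag z|\le\sqrt2\,|z|$, we obtain
$$
\Bigl|\sum_{k\in D}Z_{jk}\Bigr|^2\ge\frac32\,\alpha^2|D|^2 .
$$
On the other hand, $\real Z_{kl}=e_{kl}-2\alpha R_{kl}\le\gamma\le\alpha^2$ for $k\ne l$. The Cauchy--Schwarz inequality for $Z$ thus gives
$$
\Bigl|\sum_{k\in D}Z_{jk}\Bigr|^2\le Z_{jj}\sum_{k,l\in D}\real Z_{kl}\le|D|+\alpha^2|D|^2 .
$$
Comparing the two estimates, we find that $|D|\le2\alpha^{-2}$.
\end{proof}

The other pairs are controlled by the imaginary part of $H$. A small entry of $H$ is nearly purely imaginary, so its square has negative real part, roughly equal to $-R_{jk}$. As $Z\circ Z$ is positive semidefinite, these negative contributions must be compensated by the diagonal and by the heavy pairs.

\begin{theorem}
\label{thm:radius}
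If $\alpha\le1/3$, then every large $\alpha$-family can be switched so that
$$
\rho(R)\le37\alpha^{-2}.
$$
\end{theorem}

\begin{proof}
We keep the switching of Section \ref{sec:switching}. Let $A$ be the adjacency matrix of the graph formed by the heavy pairs. By Lemma \ref{lem:heavy}, $\rho(A)\le4\alpha^{-2}$. For $j\ne k$, (\ref{eq:circle}) and (\ref{eq:Z}) give
\begin{align*}
\real(Z_{jk}^2)&=(e_{jk}-2\alpha R_{jk})^2-4\alpha^2R_{jk}(1-R_{jk})\\
&=e_{jk}^2+4\alpha^2R_{jk}\Bigl(2R_{jk}-1-\frac{e_{jk}}{\alpha}\Bigr)
\le4\gamma^2+4\alpha^2R_{jk}\Bigl(2R_{jk}-1+\frac1{50}\Bigr).
\end{align*}
The quantity $r(2r-1+\frac1{50})+\frac r6$ is at most $0$ for $0\le r\le\frac25$, and at most $\frac65$ for $0\le r\le1$. Hence
$$
\real(Z_{jk}^2)\le4\gamma^2-\frac23\,\alpha^2R_{jk}+\frac{24}{5}\,\alpha^2A_{jk}\qquad(j\ne k).
$$
Let $x$ be a non-negative unit eigenvector of $R$ for the eigenvalue $\rho(R)$. We have $Z_{jj}^2\le1$, $(\sum_jx_j)^2\le n$ and $n\gamma^2\le1$, so
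$$
0\le x^T(Z\circ Z)x=\sum_{j,k}x_jx_k\real(Z_{jk}^2)\le1+4-\frac23\,\alpha^2\rho(R)+\frac{96}{5}.
$$
This gives $\rho(R)\le36.3\,\alpha^{-2}$.
\end{proof}

The two arguments must overlap for this proof to work. The entrywise square handles only entries $R_{jk}$ below $1/2$. When $n$ is close to $m^2$, a star with real weights handles only entries above $1/2$. It is the complex weight in Lemma \ref{lem:heavy} that moves the second threshold down to $2/5$.

\section{Families with many lines}
\label{sec:upper}

We can now prove (\ref{eq:main}), together with a description of the case of equality in its first term.

\begin{theorem}
\label{thm:upper}
Let $0<\alpha<1$. For every $\alpha$-family of size $n$ in $\cx^d$, at least one of the following holds:
\begin{enumerate}[\rm (i)]
\item $n<(\alpha^{-2}-1)^2$;
\item $n=(\alpha^{-2}-1)^2$ and the family is a SIC;
\item $n\le4d+10^6\alpha^{-3}$.
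\end{enumerate}
\end{theorem}

\begin{proof}
If none of the three statements holds, then the family is large. When $\alpha\ge1/3$, Corollary \ref{cor:balla} gives $n\le4d+\alpha^{-3}$. When $\alpha<1/3$, we have $\lambda>1/(3\alpha)$, and Proposition \ref{prop:cubic} and Theorem \ref{thm:radius} give
$$
n\le4d+2+\frac{27\cdot37^3}{2}\,\alpha^{-3}\le4d+10^6\alpha^{-3}.
$$
In both cases (iii) holds, a contradiction.
\end{proof}

We have not tried to optimize the constant $10^6$. The error term can also be absorbed into the coefficient of $d$, which gives a complex version of Balla's real bound.

\begin{corollary}
There is an absolute constant $C'$ such that, for all $\alpha$ and $d$,
$$
N_\alpha(d)\le\max\bigl\{(\alpha^{-2}-1)^2,\ (4+C'\alpha)\,d\bigr\}.
$$
\end{corollary}

\begin{proof}
Suppose that $n=N_\alpha(d)>m^2$, so that $n\le4d+10^6\alpha^{-3}$. If $\alpha\le10^{-7}$, then $\alpha^{-3}\le2\alpha m^2\le2\alpha n$, and so $n\le4d/(1-2\cdot10^6\alpha)\le(4+10^7\alpha)d$. If $\alpha>10^{-7}$, then $10^6\alpha^{-3}$ is at most a constant multiple of $\alpha d$.
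\end{proof}

\section{Families with a prescribed angle}
\label{sec:lower}

Mutually unbiased bases can be turned into equiangular lines by adding coordinates that record the basis to which a vector belongs \cite{deCaen,GKMS}, or by concatenating modified copies of the bases \cite{JW15}. In these constructions the angle is fixed by the dimension of the bases. To make it vary continuously, we use two labellings of the same bases whose inner products differ by a factor $\pm i$. The bases themselves are the usual ones obtained from $\ints_4$-valued quadratic forms \cite{WF,CCKS}.

Let $Q\ge2$ be a power of $2$, and let $\Tr\colon\fld_Q\to\fld_2$ be the trace map.

\begin{lemma}
\label{lem:mub}
There are unit vectors $f_{a,b}$ and $f'_{a,b}$ in $\cx^Q$, indexed by $a,b\in\fld_Q$, with the following properties:
\begin{enumerate}[\rm (i)]
\item If $b\ne b'$, then $f_{a,b}^*f_{a,b'}=(f'_{a,b})^*f'_{a,b'}=0$.
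\item If $a\ne a'$, then $|f_{a,b}^*f_{a',b'}|=Q^{-1/2}$ and $(f'_{a,b})^*f'_{a',b'}=\pm i\,f_{a,b}^*f_{a',b'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $\fld_Q$ over $\fld_2$. For $a\in\fld_Q$, let $M_a$ be the symmetric $01$-matrix of the bilinear form $\Tr(a^2xz)$ in this basis. Define $q_a(x)=\tilde x^TM_a\tilde x \pmod 4$, where $\tilde x$ is any integer lift of the coordinate vector of $x$. The value does not depend on the lift, and
$$
q_a(x+z)=q_a(x)+q_a(z)+2\Tr(a^2xz)\pmod4 .
$$
Choose $y\in\fld_Q$ with $\Tr(y)=1$. Index the coordinates of $\cx^Q$ by $x\in\fld_Q$, and put
$$
f_{a,b}(x)=Q^{-1/2}\,i^{\,q_a(x)}(-1)^{\Tr(bx)},\qquad f'_{a,b}=f_{a,\,b+ya}.
$$
Part (i) is the orthogonality of the additive characters of $\fld_Q$.

For (ii), let $e=a+a'\ne0$ and $q(x)=q_{a'}(x)-q_a(x)+2\Tr((b+b')x)$. Then
\begin{equation}
\label{eq:quad}
q(x+z)=q(x)+q(z)+2\Tr(e^2xz)\pmod4 .
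\end{equation}
The two inner products in (ii) are $S/Q$ and $S'/Q$, where
$$
S=\sum_xi^{\,q(x)},\qquad S'=\sum_xi^{\,q(x)+2\Tr(yex)} .
$$
By (\ref{eq:quad}),
$$
|S|^2=\sum_{z}\sum_xi^{\,q(x+z)-q(x)}=\sum_zi^{\,q(z)}\sum_x(-1)^{\Tr(e^2xz)}=Q .
$$
Now take $z=y/e$. Then $q(x)+2\Tr(yex)=q(x+z)-q(z)$, and so $S'=i^{-q(z)}S$. Setting $x=z$ in (\ref{eq:quad}) gives $0=2q(z)+2\Tr(y^2)\pmod 4$. Since $\Tr(y^2)=\Tr(y)=1$, the number $q(z)$ is odd. Hence $S'=\pm iS$.
\end{proof}

The modulus of $(1-t)\pm it$ does not depend on the sign. As $t$ runs from $0$ to $1/2$, its square decreases from $1$ to $1/2$, which is just enough to bridge the gap between consecutive powers of $2$.

\begin{theorem}
\label{thm:lower}
Let $0<\alpha\le\sqrt2-1$, and let $Q$ be the largest power of $2$ not exceeding $(1-\alpha)^2/\alpha^2$. Then $N_\alpha(3Q)\ge Q^2$. In particular,
$$
N_\alpha(d)\ge\frac{(1-\alpha)^4}{4\alpha^4}\qquad\text{for every } d\ge3\alpha^{-2}.
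$$
\end{theorem}

\begin{proof}
We have $Q\ge2$ and $\frac12<Q\alpha^2/(1-\alpha)^2\le1$. Choose $t\in[0,\frac12]$ such that
$$
(1-t)^2+t^2=\frac{Q\alpha^2}{(1-\alpha)^2}.
$$
Let $\varepsilon_a$ $(a\in\fld_Q)$ be the standard basis of $\cx^Q$, and define
$$
v_{a,b}=\sqrt{(1-\alpha)(1-t)}\;f_{a,b}\ \oplus\ \sqrt{(1-\alpha)t}\;f'_{a,b}\ \oplus\ \sqrt\alpha\;\varepsilon_a\ \in\cx^{3Q}.
$$
These are $Q^2$ unit vectors. If $b\ne b'$, then $v_{a,b}^*v_{a,b'}=\alpha$ by Lemma \ref{lem:mub}(i). If $a\ne a'$, then Lemma \ref{lem:mub}(ii) gives
$$
|v_{a,b}^*v_{a',b'}|=(1-\alpha)\,|1-t\pm it|\,Q^{-1/2}=\alpha .
$$
So the vectors form an $\alpha$-family. The last statement follows from the choice of $Q$.
\end{proof}

Combining the two bounds, we obtain the order of magnitude of $N_\alpha(d)$.

\begin{corollary}
\label{cor:order}
Let $0<\alpha<1$, let $d\ge3\alpha^{-2}$, and put $M=\max\{d,\frac14\alpha^{-4}\}$. Then
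$$
\max\bigl\{\tfrac14,(1-\alpha)^4\bigr\}\,M\le N_\alpha(d)\le4(1+10^6\alpha)\,M .
$$
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{thm:upper}, since $\alpha^{-4}\le4M$ and $\alpha^{-3}\le4\alpha M$. If $\alpha^2\ge1/12$, then $M=d\le N_\alpha(d)$. Otherwise $(1-\alpha)^4>1/4$, and the lower bound follows from $N_\alpha(d)\ge d$ and Theorem \ref{thm:lower}.
\end{proof}

For $d\le\frac12\alpha^{-2}$, the relative bound (\ref{eq:relative}) shows that $d\le N_\alpha(d)\le2d$. Thus $N_\alpha(d)$ jumps from order $\alpha^{-2}$ to order $\alpha^{-4}$ within the window $\frac12\alpha^{-2}<d<3\alpha^{-2}$. It stays of that order until $d$ reaches $\alpha^{-4}$, and is linear in $d$ afterwards. We do not determine its behaviour inside the window, where the exact problem includes Zauner's conjecture \cite{Zauner} that a SIC exists in every dimension.

\section{Examples}
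\label{sec:examples}

We conclude with examples concerning the sharpness of Theorem \ref{thm:upper}. First, whenever a SIC exists, adding dimensions does not allow a single further line with the same angle until the dimension is almost a quarter of the number of lines.

\begin{corollary}
Suppose that $m=\alpha^{-2}-1$ is an integer and that a SIC exists in $\cx^m$. If
$$
m\le d<\tfrac14\bigl(m^2-10^6(m+1)^{3/2}\bigr),
$$
then $N_\alpha(d)=m^2$, and every $\alpha$-family of this size in $\cx^d$ is a SIC.
\end{corollary}

\begin{proof}
In this range, a family with $n\ge m^2$ violates (i) and (iii) of Theorem \ref{thm:upper}.
\end{proof}

There is also an unconditional version. For every prime power $q$, a Singer difference set yields $q^2+q+1$ equiangular lines in $\cx^{q+1}$ with $\alpha=\sqrt q/(q+1)$; see \cite{GR09}. Here $m=q+1+1/q$, so $\lfloor m^2\rfloor=q^2+2q+3$ for $q\ge3$. Theorem \ref{thm:upper} gives the following.

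\begin{corollary}
Let $q\ge3$ be a prime power and $\alpha=\sqrt q/(q+1)$. If $q+1\le d\le\frac14(q^2-10^6\alpha^{-3})$, then
$$
q^2+q+1\le N_\alpha(d)\le q^2+2q+3 .
$$
\end{corollary}

The upper end of this range is $(\frac14-o(1))q^2$, whereas (\ref{eq:balla}) gives the same conclusion only for $d\le(1-o(1))q^{3/2}$.

Finally, the coefficient $4$ in (\ref{eq:main}) cannot be replaced by a smaller absolute constant.

\begin{proposition}
If $h\ge4$ is a power of $2$, then $N_{1/3}(h+2)\ge4h$.
\end{proposition}

\begin{proof}
Here $\lambda=1$. Let $W$ be a real Hadamard matrix of order $h$, let $s=h^{-1/2}$, and choose $r\in[0,1]$ with $r(1-r)=s^2$. Put $P=2I_2-J_2$ and
$$
H=\begin{pmatrix}I_h\otimes(J_2-I_2)& rJ_{2h}+is\,W\otimes P\\ rJ_{2h}-is\,W^T\otimes P& I_h\otimes(J_2-I_2)\end{pmatrix}.
$$
This Hermitian matrix of order $4h$ has zero diagonal, and its entries $0$, $1$ and $r\pm is$ lie on the circle $|z-\frac12|=\frac12$. Moreover,
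$$
I-H+\tfrac12J=\begin{pmatrix}I_h&-isW\\ isW^T&I_h\end{pmatrix}\otimes P+\begin{pmatrix}\frac12&\frac12-r\\[1mm] \frac12-r&\frac12\end{pmatrix}\otimes J_{2h}.
$$
Since $sW$ is orthogonal and $P$ is positive semidefinite of rank one, the first summand is positive semidefinite of rank $h$. The second is positive semidefinite of rank at most $2$. By (\ref{eq:gram}), $H$ is the Hermitian adjacency matrix of a $\frac13$-family in $\cx^{h+2}$.
\end{proof}

We do not know whether the error term in Theorem \ref{thm:upper} is needed, that is, whether $N_\alpha(d)\le\max\{(\alpha^{-2}-1)^2,\,4d\}$ holds for all $\alpha$ and $d$.

\end{document}
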